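\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{{\scriptstyle \blacksquare}}

\title{Right-angle-free sets in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s asked how large a subset with no right angle can be found in every set of $n$ points in the plane. The square grid shows that the answer is at most $2\lceil \sqrt{n} \rceil$, and Elekes proved a lower bound of order $\sqrt{n/\log n}$. We show that the answer has order $\sqrt{n}$, and that the same is true for every forbidden angle in $(0,\pi)$. The proof adapts a non-uniform distribution on independent sets, introduced by Verstraete and Wilson for locally sparse hypergraphs, to triple systems with very large codegrees.
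\end{abstract}

\section{Introduction}

For $\theta \in (0,\pi)$, a set of points in the plane is {\em $\theta$-free} if it has no distinct points $x,v,y$ with $\angle xvy = \theta$. Let $F_\theta(n)$ be the largest integer such that every set of $n$ points in the plane has a $\theta$-free subset of that size. The problem of estimating $F_{\pi/2}(n)$ is due to Erd\H{o}s (see~\cite{E}, and~\cite{Ab,GPRS} for earlier work on right-angle-free sets). It is a question about independent sets in a triple system. A set of vertices of a hypergraph $H$ is {\em independent} if it contains no edge, and $\alpha(H)$ is the largest size of such a set. For $j \geq 2$, a {\em $j$-cycle} consists of distinct edges $e_1,\dots,e_j$ and distinct vertices $v_1,\dots,v_j$ with $v_i \in e_i \cap e_{i+1}$, subscripts being taken modulo $j$. A hypergraph is {\em uncrowded} if it has no cycle of length two, three or four.

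\medskip

A grid whose axes meet at angle $\theta$ shows $F_\theta(n) \leq 2\lceil \sqrt{n}\rceil$. In the other direction, Pach and Sharir~\cite{PS} proved that an angle $\theta$ occurs $O(n^2\log n)$ times among $n$ points, and that this is tight for many angles, including $\pi/2$. Elekes~\cite{E} combined their theorem with the deletion bound of Spencer~\cite{Sp} to obtain
\begin{equation}\label{elekes}
F_\theta(n) = \Omega\Bigl(\sqrt{\frac{n}{\log n}}\Bigr).
\end{equation}
We know of no better lower bound in the literature. The missing factor $\sqrt{\log n}$ is exactly the amount by which Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi~\cite{AKPSS} improved the deletion bound for uncrowded triple systems. However, the extensions of their theorem in~\cite{DLR,CM2} require small codegrees. In the grid a pair of points can lie in about $\sqrt{n}$ right triangles, and for codegrees of this size the theorem of Cooper and Mubayi~\cite{CM2} recovers only a factor $\sqrt{\log\log n}$. Moreover, the same authors~\cite{CM1} used axis-parallel right angles in a grid to construct triple systems for which the deletion bound is tight up to a constant factor. We show that the logarithm in (\ref{elekes}) can nevertheless be removed, which solves the problem of Erd\H{o}s up to a constant factor:

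\begin{theorem}\label{main}
There is an absolute constant $c > 0$ such that for all $\theta \in (0,\pi)$ and $n \geq 1$,
\begin{equation}
c\sqrt{n} \; \leq \; F_\theta(n) \; \leq \; 2\lceil \sqrt{n} \rceil.
\end{equation}
\end{theorem}

A collinear set is $\theta$-free, so for the lower bound we may assume that no line has more than $\sqrt{n}$ of the points. In that case we can avoid several angles and all collinear triples at once:

\begin{theorem}\label{several}
For $s \geq 1$ there exists $c_s > 0$ with the following property. Let $A \subset (0,\pi)$ have size at most $s$, and let $P$ be a set of $n$ points in the plane with at most $\sqrt{n}$ on any line. Then $P$ has a subset of size at least $c_s\sqrt{n}$ which has no three collinear points and is $\theta$-free for every $\theta \in A$.
\end{theorem}

The closest earlier work concerns collinear triples alone. Motivated by a question of Gowers, Payne and Wood~\cite{PW} proved the analogue of (\ref{elekes}) in that setting, and Hajnal and Szemer\'edi~\cite{HS} gained a factor $\sqrt{\log\log n}$. Recently Pham, Le Quang-Ham and Xue~\cite{PQX} obtained the optimal bound $\Omega(\sqrt{n})$ by way of linear hypergraphs. The case $A = \emptyset$ of Theorem \ref{several} is therefore their theorem, although we do not use it. A collinear triple is a constraint on one line, whereas a forbidden angle ties two lines together. The following definition covers both.

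\medskip

Let $k \geq 2$ and $t \geq 1$. A {\em $(k,t)$-frame} is an uncrowded hypergraph whose edges, called {\em blocks}, have between $2$ and $k$ vertices, together with a graph $\Gamma_v$ of maximum degree at most $t$ on the blocks containing $v$, for each vertex $v$. The {\em triple system of the frame} has two kinds of edges: the triples contained in a block, and the triples $\{x,v,y\}$ with $x \in e \setminus \{v\}$ and $y \in f \setminus \{v\}$ for some $ef \in \Gamma_v$. An edge of the second kind is a {\em corner} with {\em apex} $v$ and {\em legs} $e$ and $f$.

\begin{theorem}\label{frame}
Let $H$ be the triple system of a $(k,t)$-frame with $N$ vertices, and suppose $H$ has maximum degree at most $d$. If $0 < \delta \leq 1/(6tk)$ and $\delta^2 d \leq \log(1/\delta)$, then
\begin{equation}
\alpha(H) \geq 10^{-8} \cdot \delta N.
\end{equation}
\end{theorem}

For fixed $t$, this gives the bound $\alpha(H) = \Omega(N\sqrt{(\log d)/d})$ of~\cite{AKPSS} even when the codegrees are of order $\sqrt{d/\log d}$. The proof rests on the idea of Verstraete and Wilson~\cite{VW}, who extended the method of Shearer~\cite{Sh} to hypergraphs by sampling an independent set with a weight that decays exponentially in the size of its shadows. What we add is a way of controlling large blocks, described in Section \ref{intuition}. Theorem \ref{frame} is proved in Section \ref{frameproof}. In Section \ref{geometry} we find a frame inside an arbitrary point set by random sampling, in the spirit of Duke, Lefmann and R\"odl~\cite{DLR}. We make no attempt to optimize constants.

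\bigskip

{\bf Notation and terminology.} We identify a hypergraph or graph with its set of edges. In a triple system $H$, the {\em codegree} $d(x,y)$ is the number of edges containing the distinct vertices $x$ and $y$, and for a set $S$ we put $d(v,S) = \sum_{x \in S \setminus \{v\}} d(v,x)$. In a frame, $N(v)$ is the set of vertices other than $v$ which share a block with $v$. We write $\one[\cdot]$ for the indicator of an event. All logarithms are natural.

\section{A Weighted Distribution on Angle-Free Sets}\label{intuition}

This section explains the proof of Theorem \ref{frame} informally, and nothing in it is used later. Let $I$ be a random independent set of density $\rho$. Reveal $I$ outside $N(v) \cup \{v\}$, and let $R_v$ be the conditional odds against the event $v \in I$. On average $\log R_v$ is at least about $\log(1/\rho)$. We wish to bound $\log R_v$ from above by the number of pairs in $I$ that form an edge with $v$. For a random set of density $\delta$, this number is about $\delta^2 d \leq \log(1/\delta)$, but for a uniformly chosen independent set it is hard to estimate. The remedy in~\cite{VW} is to change the distribution. If each pair $\{x,y\} \subseteq I$ is charged a factor $\exp(-\delta d(x,y))$, then the expected total charge cannot exceed the entropy of $I$, which is at most about $\rho N \log(1/\rho)$.

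\medskip

Large blocks cause a second difficulty. Suppose a block $e$ through $v$ has $m$ vertices that are individually available, where $m$ is large, and ignore corners and charges. There are about $m^2/2$ ways to choose $I \cap e$ without $v$ and about $m$ ways with $v$. So $e$ contributes about $\log m$ to $\log R_v$, although it holds only one pair of $I$. Losing this factor $\log m$ would destroy the whole gain.

\medskip

To deal with this we look at $e$ from a vertex of $I$ instead. If $m$ is large, then $e$ probably contains some $x \in I$, and we shall see that $e$ also contributes a constant multiple of $\log m$ to $\log R_x$. But $R_x$ cannot often be large when $x \in I$, because it is the odds against that very event: the average of $\one[x \in I]\log R_x$ is at most $\rho\log(1/\rho)$. Since a block has at most $k$ vertices, the average contribution of such blocks to $\log R_v$ is $O(k\rho\log(1/\rho))$. This is negligible if $\rho$ is much smaller than $\delta$.

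\section{Proof of Theorem \ref{frame}}\label{frameproof}

\subsection{Definition of parameters}

Let $V$ be the vertex set of $H$. For $I \subseteq V$, define
\begin{equation}\label{weight}
Z(I) = \sum_{\{x,y\} \subseteq I} d(x,y), \qquad w(I) = \one[I \mbox{ is independent}] \cdot \exp(-\delta Z(I)).
\end{equation}
We choose $I$ at random with probability proportional to $w(I)$, and put $\rho = \E(|I|)/N > 0$. It suffices to prove $\rho \geq 10^{-8}\delta$. For $v \in V$, let
\[
I_v = I \setminus (N(v) \cup \{v\}), \qquad p_v = \Pr(v \in I \mid I_v), \qquad R_v = \frac{1 - p_v}{p_v}.
\]
We shall see in (\ref{odds}) that $1 \leq R_v < \infty$. The theorem follows by comparing an upper and a lower bound on the expectation of $X = \sum_{v \in V} \log R_v$. The upper bound involves the variables
\begin{equation}\label{yv}
Y_v = \delta\, d(v,I) + |\{T \in H : v \in T, \; T \setminus \{v\} \subseteq I\}|.
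\end{equation}
Set $K = 300$ and $M = (2K+1)^2$. For each block $e$, define
\begin{equation}\label{mass}
m_e = \sum_{x \in e} \frac{w((I \setminus e) \cup \{x\})}{w(I \setminus e)}, \qquad \varphi_e = \begin{cases} \log m_e & \mbox{if } m_e \geq K \\ 0 & \mbox{otherwise.} \end{cases}
\end{equation}
These depend only on $I \setminus e$, and each term of $m_e$ is at most $1$.

\medskip

An independent set has at most two vertices in each block. If $x$ and $y$ lie in a block $e$, then, since there are no $2$-cycles or $3$-cycles of blocks, every edge of $H$ containing $x$ and $y$ is either a subset of $e$ or a corner with apex $x$ or $y$ and with $e$ as a leg. For such a pair $d(x,y) \leq (2t+1)k$. As $k \geq 2$ and $\delta \leq 1/(6tk)$, we get
\begin{equation}\label{small}
\exp(\delta d(x,y)) \leq 2 \qquad \mbox{and} \qquad \exp(8t\delta) \leq 2.
\end{equation}

\subsection{The conditional distribution near a vertex}\label{local}

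Fix a vertex $v$ and a possible value $J$ of $I_v$. In this subsection, $e$ and $f$ denote blocks containing $v$. The sets $e \setminus \{v\}$ partition $N(v)$. For $S \subseteq e \setminus \{v\}$, let
\[
w_e(S) = \frac{w(J \cup S)}{w(J)}, \qquad W_e = \sum_{S \subseteq e \setminus \{v\}} w_e(S), \qquad a_e = \sum_{x \in e \setminus \{v\}} w_e(\{x\}).
\]
Call $S$ {\em open} if $J \cup S \cup \{v\}$ is independent. Every edge of $H$ containing $v$ meets $N(v)$, so the empty set is open.

\bigskip

{\bf Claim 1.} Let $S_e \subseteq e \setminus \{v\}$ for each $e$, let $L = J \cup \bigcup_e S_e$, and let $Q = \sum_{ef \in \Gamma_v} |S_e||S_f|$. Then
\begin{equation}\label{product}
w(L) = w(J) \cdot \exp(-\delta Q) \cdot \prod_e w_e(S_e).
\end{equation}
Moreover, $L \cup \{v\}$ is independent if and only if every $S_e$ is open and $Q = 0$.

\medskip

{\it Proof.} Let $x \in e \setminus \{v\}$ and $y \in f \setminus \{v\}$, where $e \neq f$. The bipartite incidence graph of vertices and blocks has no cycle of length at most eight, so $x,e,v,f,y$ is its only path of length at most four from $x$ to $y$. Two vertices of an edge of $H$ are always joined in this graph by a path of length two, or by a path of length four through the apex. Hence the only edge of $H$ that can contain $x$ and $y$ is $\{x,v,y\}$, and this is an edge exactly when $ef \in \Gamma_v$. Both statements now follow from (\ref{weight}). $\bs$

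\bigskip

Let $\nu$ be the distribution under which the sets $S_e$ are chosen independently, with $\nu(S_e = S) = w_e(S)/W_e$. Let $\mu$ be the distribution of the sets $S_e = I \cap e$ given $I_v = J$ and $v \notin I$. By (\ref{product}), $\mu$ is proportional to $\exp(-\delta Q)\nu$. Each $S_e$ has size at most two, so the terms of $Q$ involving one or two given blocks sum to at most $8t$. By (\ref{small}), we have the following comparison.

\begin{quote}
$(*)$ \; Under $\mu$, the law of any one or two of the sets $S_e$, conditional on all the others, has density between $1/2$ and $2$ with respect to their law under $\nu$.
\end{quote}

Comparing $w(L \cup \{v\})$ with $w(L)$, and using Claim 1, gives
\begin{equation}\label{odds}
\frac{1}{R_v} = \E_\mu\Bigl(\one[Q = 0] \cdot \exp(-\delta\, d(v,L)) \cdot \prod_e \one[S_e \mbox{ is open}]\Bigr).
\end{equation}
The right side lies in $(0,1]$, so $0 < p_v \leq 1/2$.

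Finally, let $I$ be any independent set with $I_v = J$. By (\ref{product}), the term of $m_e$ belonging to $x \in e \setminus \{v\}$ lies between $\exp(-2t\delta)w_e(\{x\})$ and $w_e(\{x\})$. The term belonging to $v$ is at most $1$. Therefore
\begin{equation}\label{compare}
a_e/2 \; \leq \; m_e \; \leq \; a_e + 1.
\end{equation}

\subsection{The upper bound on $\E(X)$}

We bound $\log R_v$ in terms of $Y_v$ and the $\varphi_e$ in Claim 2. We then estimate the $Y_v$ in Claim 3 and the $\varphi_e$ in Claims 4 and 5.

\bigskip

{\bf Claim 2.} For every vertex $v$ and every independent set $I$,
\begin{equation}
\log R_v \leq 4M \cdot \E(Y_v \mid I_v) + 3(t+1)\sum_{e \ni v} \varphi_e.
\end{equation}

{\it Proof.} Use the notation of Section \ref{local} with $J = I_v$. The variable in (\ref{odds}) vanishes unless $Q = 0$, and $\E_\nu(\exp(-\delta Q)) \leq 1$, so replacing $\mu$ by $\nu$ in (\ref{odds}) does not increase the right side. Put
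\[
g_e = \one[S_e \mbox{ is open}] \cdot \exp(-\delta\, d(v,S_e)), \qquad g_{ef} = \one[S_e = \emptyset \mbox{ or } S_f = \emptyset] \quad \mbox{for } ef \in \Gamma_v.
\]
Order the possible values of each $S_e$ linearly, so that $\emptyset$ comes first and $g_e$ is non-increasing. Then every $g_e$ and every $g_{ef}$ is a non-negative non-increasing function on a product of linearly ordered sets. Since $\nu$ is a product measure, Harris's inequality (see~\cite[Chapter 6]{AS}) gives
\begin{equation}\label{harris}
\frac{1}{R_v} \geq \exp(-\delta\, d(v,J)) \cdot \prod_e \E_\nu(g_e) \cdot \prod_{ef \in \Gamma_v} \E_\nu(g_{ef}).
\end{equation}

Assign the factor $\E_\nu(g_e)$ to $e$, and assign $\E_\nu(g_{ef})$ to either one of $e$ and $f$. Each block receives at most $t+1$ factors, and a factor $y$ assigned to $e$ satisfies $y \geq \nu(S_e = \emptyset) = 1/W_e$. If $W_e \leq M$, then
\[
\log(1/y) \leq (1-y)/y \leq M(1-y).
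\]
Suppose instead that $W_e > M$. Since $w_e(\{x,x'\}) \leq w_e(\{x\})w_e(\{x'\})$, we have $W_e \leq (1 + a_e)^2$, which is at most $(1 + 2m_e)^2$ by (\ref{compare}). Hence $m_e > K$ and $\log(1/y) \leq \log W_e \leq 3\varphi_e$. So (\ref{harris}) implies
\[
\log R_v \leq M \cdot \E_\nu\Bigl(\delta\, d(v,J) + \sum_e (1 - g_e) + \sum_{ef \in \Gamma_v} (1 - g_{ef})\Bigr) + 3(t+1)\sum_e \varphi_e.
\]

Now $1 - g_e \leq \delta\, d(v,S_e) + \one[S_e \mbox{ is not open}]$. Each $S_e$ that is not open, and each $ef$ with $g_{ef} = 0$, yields an edge $T \ni v$ with $T \setminus \{v\} \subseteq L$, and these edges are distinct. The expectation above is therefore at most $\E_\nu(Y_v(L))$. By (\ref{yv}), $Y_v(L)$ is a sum of non-negative terms, each depending on at most two of the sets $S_e$. Using $(*)$ and then $1 - p_v \geq 1/2$, we obtain
\[
\E_\nu(Y_v(L)) \leq 2\,\E_\mu(Y_v(L)) \leq 4\,\E(Y_v \mid I_v = J).
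\]
This proves Claim 2. $\bs$

\bigskip

The next claim is where the choice of weights is used. It is an entropy version of the corresponding estimate in~\cite{VW}.

\bigskip

{\bf Claim 3.} We have
\begin{equation}
\sum_{v \in V} \E(Y_v) \leq \frac{\rho N}{\delta}\Bigl(2\delta^2 d + \log\frac{1}{\rho} + 1\Bigr).
\end{equation}

{\it Proof.} The total weight is at least $w(\emptyset) = 1$, so $\Pr(I) \leq \exp(-\delta Z(I))$. Thus $\delta\,\E(Z(I))$ is at most the entropy of $I$. Write $h(x) = -x\log x - (1-x)\log(1-x)$. By subadditivity of entropy and concavity of $h$,
\[
\delta\,\E(Z(I)) \leq \sum_{v \in V} h(\Pr(v \in I)) \leq Nh(\rho) \leq \rho N\Bigl(\log\frac{1}{\rho} + 1\Bigr).
\]
Summed over $v$, the second term in (\ref{yv}) gives exactly $Z(I)$, and the first gives at most $2\delta d|I|$. Taking expectations proves the claim. $\bs$

\bigskip

{\bf Claim 4.} For every vertex $v$ and every independent set $I$,
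\begin{equation}
\sum_{e \ni v} \varphi_e \leq 4\log R_v.
\end{equation}

{\it Proof.} Again put $J = I_v$, and let $e$ be a block containing $v$. An open subset of $e \setminus \{v\}$ has at most one element. Let $b$ be the sum of $w_e(\{x\})$ over the open singletons $\{x\}$. Then $b \leq a_e$ and $\nu(S_e \mbox{ is open}) = (1+b)/W_e$.

If $\{x\}$ and $\{y\}$ are distinct open singletons, then $J \cup \{x,y\}$ is independent. Indeed, an edge inside this set would have the form $\{x,y,z\}$ with $z \in J$. As $z \notin e$, it would be a corner with leg $e$ and apex $x$, say. But then $\{v,x,z\}$ would also be a corner, and $\{x\}$ would not be open. Hence (\ref{small}) gives $w_e(\{x,y\}) \geq \frac12 w_e(\{x\})w_e(\{y\})$. Since each $w_e(\{x\})$ is at most $1$,
\[
W_e \geq 1 + a_e + \frac{b^2 - b}{4} \geq 1 + \frac{3a_e}{4} + \frac{b^2}{4}.
\]
It follows that
\[
(1+b)\sqrt{a_e} \leq \frac{1 + a_e}{2} + \frac{b^2 + a_e}{2} \leq 2W_e.
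\]

Let $\mathcal{B}$ be the set of blocks $e \ni v$ with $m_e \geq K$ for the given set $I$. We regard $\mathcal{B}$ and the numbers $m_e$ as fixed. For $e \in \mathcal{B}$, by $(*)$ and (\ref{compare}), the $\mu$-probability that $S_e$ is open, conditional on any values of the other sets $S_f$, is at most
\[
\frac{4}{\sqrt{a_e}} \leq \frac{4}{\sqrt{m_e - 1}} \leq m_e^{-1/4}.
\]
By (\ref{odds}), we conclude that $1/R_v \leq \mu(S_e \mbox{ is open for all } e \in \mathcal{B}) \leq \prod_{e \in \mathcal{B}} m_e^{-1/4}$. $\bs$

\bigskip

{\bf Claim 5.} We have
\begin{equation}
\sum_{v \in V}\sum_{e \ni v} \E(\varphi_e) \leq 8k\rho N\log\frac{1}{\rho}.
\end{equation}

{\it Proof.} By (\ref{mass}), $\Pr(I \cap e = \emptyset \mid I \setminus e) \leq 1/(1 + m_e)$, and this is at most $1/2$ whenever $\varphi_e \neq 0$. Since $\varphi_e$ depends only on $I \setminus e$, we get $\E(\varphi_e) \leq 2\,\E(|I \cap e|\varphi_e)$. Each block has at most $k$ vertices, so Claim 4 gives
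\[
\sum_{v \in V}\sum_{e \ni v} \E(\varphi_e) \leq 2k\sum_{x \in V} \E\Bigl(\one[x \in I]\sum_{e \ni x}\varphi_e\Bigr) \leq 8k\sum_{x \in V} \E(\one[x \in I]\log R_x).
\]
Now $R_x$ is a function of $I_x$ and $R_x \leq 1/p_x$, so the last expectation is at most $\E(p_x\log(1/p_x))$. The average of $\E(p_x)$ over $x \in V$ is $\rho$, and the claim follows from the concavity of $p\log(1/p)$. $\bs$

\subsection{The lower bound on $\E(X)$ and the proof of Theorem \ref{frame}}

Since $p_v \leq 1/2$, we have $R_v \geq 1/(2p_v)$. By Jensen's inequality,
\begin{equation}\label{lower}
\E(X) \geq N\log\frac{1}{2\rho}.
\end{equation}
We may assume $\rho \leq \delta \leq 1/12$. Then both $\delta^2 d$ and $1$ are at most $\log(1/\rho)$. Also $24(t+1)k \leq 8/\delta$. So (\ref{lower}) and Claims 2, 3 and 5 give
\[
\frac{N}{2}\log\frac{1}{\rho} \; \leq \; \E(X) \; \leq \; (16M + 8) \cdot \frac{\rho N}{\delta}\log\frac{1}{\rho}.
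\]
Hence $\rho \geq \delta/(32M + 16) \geq 10^{-8}\delta$. \qed

\section{Proof of Theorems \ref{main} and \ref{several}}\label{geometry}

\subsection{Definition of parameters}

Let $P$ and $A$ be as in Theorem \ref{several}. Throughout this section $s$ is fixed, and implicit constants depend only on $s$. By decreasing $c_s$, we may assume that $n$ is large in terms of $s$. Set
\begin{equation}
\eta = \frac{1}{400}, \qquad \gamma = 8\eta, \qquad p = n^{-\frac12 + \eta}.
\end{equation}

The {\em size} $|\ell|$ of a line or circle $\ell$ is the number of points of $P$ on it. Two lines are {\em partners} if they cross and one of the angles between them is in $A$. A line has at most $2s$ partners through each of its points. Call a triple of points of $P$ {\em bad} if it is collinear, or if it is a triangle $\{x,v,y\}$ in which the lines $vx$ and $vy$ are partners. For each bad triangle we fix one such $v$ as its {\em apex}, and call the lines $vx$ and $vy$ its {\em legs}. The only leg of a collinear triple is the line containing it. We must find $\Omega(\sqrt{n})$ points of $P$ containing no bad triple.

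\medskip

If a bad triangle $\{x,v,y\}$ with apex $v$ has circumradius $r$, then the distance from $x$ to $y$ is $2r\sin\theta$ for some $\theta \in A$. On a circle of radius $r$, the pairs at these distances form a graph of maximum degree at most $2s$. So a circle of size $m$ has at least $m/(2s+1)$ points containing no bad triple, and we may assume that every circle has size at most $\sqrt{n}$. For the same reason, a circle contains at most $sm^2 = O(n)$ bad triangles.

\medskip

We use two incidence theorems. Szemer\'edi and Trotter~\cite{ST} proved that for $j \geq 2$ there are $O(n^2/j^3 + n/j)$ lines of size at least $j$. Clarkson, Edelsbrunner, Guibas, Sharir and Welzl~\cite{CEGSW} proved that $n$ points and $m$ circles have $O(n^{3/5}m^{4/5} + n + m)$ incidences, so for $j$ larger than an absolute constant there are $O(n^3/j^5 + n/j)$ circles of size at least $j$. All sizes are at most $\sqrt{n}$, so the first term dominates in both counts. Summing over dyadic ranges of sizes, for $2 \leq j \leq \sqrt{n}$ we get
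\begin{equation}\label{sums}
\sum_{|\ell| \geq 2} |\ell|^3 = O(n^2\log n) \qquad \mbox{and} \qquad \sum_{|\ell| \geq j} |\ell| = O(n^2/j^2),
\end{equation}
where the sums are over lines.

\subsection{Counting bad triples}

Call a line {\em long} if it has size at least $n^{1/2 - 3\gamma}$, and call a line or circle {\em rich} if it has size at least $n^{1/2 - \gamma}$. A bad triangle is {\em exceptional} if its circumcircle is rich, or if one of its legs is rich and the other is not long. A bad triple that is not exceptional is {\em heavy} if it has a rich leg, and {\em light} otherwise. Note that every leg of a heavy triple is long.

\bigskip

{\bf Claim 6.} There are $O(n^2\log n)$ bad triples, and $O(n^{2-\gamma})$ of them are exceptional. Each pair of points lies in $O(\sqrt{n})$ bad triples and in $O(n^{1/2 - \gamma})$ light triples.

\medskip

{\it Proof.} The first count is that of Pach and Sharir~\cite{PS}. The number of bad triangles with legs $\ell$ and $\ell'$ is at most $|\ell||\ell'| \leq (|\ell|^2 + |\ell'|^2)/2$. Summing over the apex and over the pairs of partners through it gives at most $s\sum_{|\ell| \geq 2}|\ell|^3$. There are at most $\sum_{|\ell| \geq 2}|\ell|^3$ collinear triples. Now apply (\ref{sums}).

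There are $O(n^{1/2 + 5\gamma})$ rich circles, and they contain $O(n^{3/2 + 5\gamma}) = O(n^{2 - \gamma})$ bad triangles. For the other kind of exceptional triangle, (\ref{sums}) leaves $O(n^{1 + 2\gamma})$ choices for the rich leg and the apex. There are then at most $\sqrt{n}$ choices for the second point on that leg, and at most $2sn^{1/2 - 3\gamma}$ for the third point. The product is $O(n^{2 - \gamma})$.

Finally, let $\{x,y,z\}$ be bad, with $x$ and $y$ given. If the triple is collinear, then $z$ is on the line $xy$. If the apex is $x$ or $y$, then $z$ is on one of at most $4s$ partners of the line $xy$. If the apex is $z$, then the circumradius takes one of at most $s$ values, so $z$ is on one of at most $2s$ circles. Each of these curves has size at most $\sqrt{n}$. The curve in question is a leg or the circumcircle of the triple, so it is not rich if the triple is light. $\bs$

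\subsection{Sampling a frame}

A {\em chain} of length $j$ is a sequence $T_1,\dots,T_j$ of bad triples in which consecutive triples intersect. It {\em joins} each point of $T_1$ to each point of $T_j$.

\bigskip

{\bf Claim 7.} There is a set $U \subseteq P$ with $|U| \geq pn/6$ such that:
\begin{itemize}
\item[(a)] $U$ contains no exceptional triple;
\item[(b)] no light triple in $U$ has exactly two points in the union of a chain in $U$ of length at most three;
\item[(c)] there is no $3$-cycle or $4$-cycle of long lines whose vertices $v_i$ all lie in $U$;
\item[(d)] every line has at most $2n^\eta$ points of $U$;
\item[(e)] every point of $U$ lies in at most $Cn^{2\eta}\log n$ bad triples in $U$, where $C$ depends only on $s$.
\end{itemize}

{\it Proof.} By Claim 6, (\ref{sums}) and averaging, there is a set $P' \subseteq P$ of at least $n/2$ points, each lying in $O(n\log n)$ bad triples and on $O(n^{6\gamma})$ long lines. Choose $S \subseteq P'$ by keeping each point independently with probability $p$. We show that the expected number of configurations in $S$ of the kinds forbidden in (a), (b) and (c) is $o(pn)$, where $pn = n^{1/2 + \eta}$.

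For (a), the expected number is $O(p^3n^{2-\gamma}) = O(n^{1/2 - 5\eta})$.

For (b), we choose the triples in order, including a factor $p$ for each new point. The first triple of the chain contributes $O(p^3n^2\log n) = O(n^{1/2 + 3\eta}\log n)$. Each later triple of the chain has two, one or no new points, and so contributes a factor
\[
O(p^2 n\log n + p\sqrt{n} + 1) = O(n^{2\eta}\log n).
\]
The light triple has exactly one new point, and contributes a factor $O(pn^{1/2 - \gamma}) = O(n^{\eta - \gamma})$. The expected number is thus $O(n^{1/2 + 8\eta - \gamma}\log^3 n) = O(n^{1/2}\log^3 n)$.

For (c), consider a cycle with vertices $v_1,\dots,v_j$, where $j \in \{3,4\}$. There are at most $n$ choices for $v_1$, and $O(n^{1/2 + 6\gamma})$ choices for each of $v_2,\dots,v_{j-1}$ in turn. The point $v_j$ is the intersection of two distinct long lines, one through $v_{j-1}$ and one through $v_1$, so there are only $O(n^{12\gamma})$ choices for it. The expected number of cycles is $O(n^{24\gamma + 4\eta}) = O(n^{0.49})$.

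By Markov's inequality and the Chernoff bound, the following hold with probability $1 - o(1)$: the set $S$ contains at most $pn/12$ forbidden configurations, $|S| \geq pn/3$, and no line has more than $2n^\eta$ points of $S$. With probability at least $1/2$, the set $S$ contains $O(pn \cdot n^{2\eta}\log n)$ bad triples. Fix $S$ with all these properties. If $C$ is large enough, then at most $pn/12$ points of $S$ lie in more than $Cn^{2\eta}\log n$ bad triples in $S$. Delete these points, and delete one point from each forbidden configuration. The remaining set is $U$. $\bs$

\bigskip

We now define blocks on $U$. Every light triple in $U$ is a block. For each line $\ell$ that is a leg of a heavy triple in $U$, the set $\ell \cap U$ is also a block, which we call a {\em line block}. Two line blocks through $v$ are adjacent in $\Gamma_v$ if their lines are partners, and $\Gamma_v$ has no other edges.

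\bigskip

{\bf Claim 8.} These blocks form a $(2n^\eta,2s)$-frame, and the edges of its triple system are exactly the bad triples in $U$.

\medskip

{\it Proof.} Let $T \subseteq U$ be light. We first show:

\begin{quote}
$(**)$ \; No two distinct points of $T$ are joined by a chain in $U$ of length at most three whose triples all differ from $T$.
\end{quote}

Otherwise, take a shortest such chain $T_1,\dots,T_j$, joining $x \in T_1$ to $y \in T_j$, and let $z$ be the third point of $T$. By (b), $z \in T_i$ for some $i$. If $i < j$, then $T_1,\dots,T_i$ is a shorter chain joining $x$ to $z$. If $i = j > 1$, then $T_j$ alone joins $z$ to $y$. If $j = 1$, then $T_1 = T$. Each case is a contradiction, which proves $(**)$.

Next, let $e = \ell \cap U$ be a line block, where $\ell$ is a leg of the heavy triple $T_0 \subseteq U$. We claim that every triple $T \subseteq e$ is heavy. It is collinear, so it is not exceptional. Suppose it is light. If $|e| \geq 4$, then $T$ shares two points with another collinear triple in $e$, and if $|e| = 3$, then $T$ shares two points with $T_0 \neq T$. Both contradict $(**)$. In particular, no block is of both kinds. Moreover, any two points of $e$ lie in a heavy triple in $U$: this is a subset of $e$ if $|e| \geq 3$, and is $T_0$ if $|e| = 2$.

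Now suppose the blocks contain a cycle of length at most four. If one of its blocks is a light triple $T$, replace each line block of the cycle by a heavy triple containing the two vertices of the cycle at which it meets its neighbors. The triples other than $T$ then form a chain contradicting $(**)$. So all blocks of the cycle are line blocks, and they lie on distinct long lines. Two lines meet at most once, so the cycle has length three or four, contradicting (c). Thus the blocks form an uncrowded hypergraph. Their sizes are at most $2n^\eta$ by (d), and each $\Gamma_v$ has maximum degree at most $2s$.

Every edge of the triple system is bad by construction. Conversely, by (a), a bad triple in $U$ is light or heavy. A light triple is a block, a heavy collinear triple lies in a line block, and a heavy triangle is a corner. $\bs$

\subsection{Proof of Theorem \ref{several}}

Apply Theorem \ref{frame} to the frame of Claim 8, with
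\[
k = 2n^\eta, \qquad t = 2s, \qquad d = Cn^{2\eta}\log n, \qquad \delta = \varepsilon n^{-\eta}, \qquad \varepsilon = \min\Bigl\{\frac{1}{24s}, \sqrt{\frac{\eta}{C}}\Bigr\}.
\]
The maximum degree is at most $d$ by (e). We have $6tk\delta = 24s\varepsilon \leq 1$ and $\delta^2 d \leq \eta\log n \leq \log(1/\delta)$. So $U$ has a subset with no bad triple of size at least
\[
10^{-8} \cdot \delta \cdot \frac{pn}{6} = \frac{10^{-8}\varepsilon}{6} \cdot \sqrt{n}.
\]
This subset has no three collinear points and is $\theta$-free for all $\theta \in A$. \qed

\subsection{Proof of Theorem \ref{main}}

If more than $\sqrt{n}$ of the given points are collinear, then they form a $\theta$-free set. Otherwise Theorem \ref{several} applies with $A = \{\theta\}$. This proves the lower bound with $c = \min\{1,c_1\}$.

For completeness we recall the grid argument for the upper bound. Let $a$ and $b$ be unit vectors at angle $\theta$, let $m = \lceil\sqrt{n}\rceil$, and take any $n$ of the points $ia + jb$ with $1 \leq i,j \leq m$. Given a subset $S$ of these, mark the last point of $S$ in each row and the last point of $S$ in each column. If $|S| > 2m$, then some $v \in S$ is unmarked. Then $S$ contains points $x = v + ia$ and $y = v + jb$ with $i,j > 0$, and $\angle xvy = \theta$. \qed

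\section{Concluding remarks}

$\bullet$ Theorem \ref{main} also settles the coloring version of the problem: every set of $n$ points in the plane can be partitioned into $O(\sqrt{n})$ sets that are $\theta$-free. Indeed, removing a largest $\theta$-free subset from a set of $m$ points lowers $\sqrt{m}$ by at least $c/2$. The grid requires at least $n/(2\lceil\sqrt{n}\rceil)$ parts, so the order is best possible.

\bigskip

$\bullet$ Some restriction on the block size is needed in Theorem \ref{frame}. A disjoint union of blocks of size $k$ has $d \leq k^2$ and $\alpha(H) = 2N/k$, whereas the condition $\delta^2 d \leq \log(1/\delta)$ alone would allow $\delta$ of order $\sqrt{\log k}/k$. In the application to point sets, both conditions of Theorem \ref{frame} are met with only a constant factor to spare.

\bigskip

$\bullet$ Our constant $c$ is very small, and we do not know whether $F_{\pi/2}(n)/\sqrt{n}$ converges. The dependence on $s$ in Theorem \ref{several} is also open. Our argument requires $\varepsilon \leq 1/(24s)$, but the number of bad triples is only $O(sn^2\log n)$, which suggests the following question.

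\begin{question}
Is there an absolute constant $c > 0$ such that Theorem \ref{several} holds with $c_s = c/\sqrt{s}$ whenever $n$ is large in terms of $s$?
\end{question}

\end{document}
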